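\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\HUR}{\mathrm{HUR}_{d,G,\tau}^{m}(\mathbb P^1)}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{que}{Question}

\begin{document}

\title[A polylogarithmic threshold for factorizations]
{A polylogarithmic threshold for uniqueness of factorizations in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factorization whose factors generate a finite group $G$ is shown to be determined, up to Hurwitz moves, by its lifting invariant, provided that each conjugacy class from some generating collection occurs at least $70\log_2|G|\cdot\log_2(4|G|)$ times. No lower bound is imposed on the multiplicities of the other classes which occur. The second logarithm can be replaced by the logarithm of a diameter, and a threshold of order $\log|G|$ is necessary. This gives the exact number of irreducible components of the corresponding Hurwitz spaces.
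\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\to\mathbb P^1$ be a covering of degree $d\geq 2$ of the complex projective line by a smooth irreducible curve. It is called {\it marked} if the points of the fibre over an unbranched base point are numbered. The monodromy group of a marked covering is a transitive subgroup $G$ of the symmetric group $\Sigma_d$. A standard system of loops around the branch points gives local monodromies $g_1,\dots,g_n$, which generate $G$ and satisfy $g_1\cdots g_n={\bf 1}$.

Let $C_1,\dots,C_m$ be the conjugacy classes of $G$ met by the $g_j$, and let $\tau_i$ be the number of the $g_j$ lying in $C_i$. Put $O=C_1\sqcup\dots\sqcup C_m$. The pair $(G,O)$ is called an {\it equipped group}, and $\tau=(\tau_1,\dots,\tau_m)$ is the {\it type} of $f$. The marked coverings with given $G$ and $\tau$ are parametrized by a Hurwitz space $\HUR$.

By the theorem of Clebsch and Hurwitz, this space is irreducible or empty when $G=\Sigma_d$ and $O$ consists of the transpositions. For a general group, the number of components becomes constant when all the $\tau_i$ are large. This goes back to Conway and Parker, and to Fried and V\"olklein \cite{FV}. Kulikov \cite[Theorem 1]{Ku} proved that a non-empty space has exactly $a_{(G,O)}$ components if all the $\tau_i$ exceed some constant. Here $a_{(G,O)}$ is the {\it ambiguity index}, recalled in subsection \ref{semigr}. It is the order of a quotient of the Schur multiplier; see \cite{BK}, and see \cite{Wo} for the version due to Ellenberg, Venkatesh and Westerland. When only the classes of a generating subset $O_1\subset O$ occur many times, the theorem of \cite{Ku} gives the upper bound $a_{(G,O_1)}$.

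These arguments give no estimate of the constant. They start from the pigeonhole principle, which needs more than $|C_i|$ factors from the class $C_i$. Landesman and Levy \cite{LL1} proved a much more general stability theorem, valid in every homological degree, with constants depending on $|C_i|$ and on the order of the elements of $C_i$. Their proof can be made effective; the sample bound which they record, for the low-degree cohomology in the case of transpositions, is exponential in $|C_i|$. Good thresholds are known for special families, such as the generalized dihedral groups \cite{Ma}. We know of no earlier bound for all finite groups which is smaller than a power of $|G|$.

All logarithms below are to the base $2$. For a finite group $R$, let $\diam R$ be the least integer $D\geq1$ such that, for every generating set $Y$ of $R$, each element of $R$ is a product of at most $D$ elements of $Y\cup Y^{-1}$. Thus $\diam R\leq|R|$.

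\begin{thm}\label{main}
Let $(G,O)$, $O=C_1\sqcup\dots\sqcup C_m$, be an equipped finite group, and let $O_1=C_1\sqcup\dots\sqcup C_k$, $k\leq m$, generate $G$. Let $R_i$ be the last term of the lower central series of the subgroup generated by $C_i$. Put
$$\Delta=\max_{i\leq k}\diam R_i,\qquad T=70\log|G|\cdot\log(4\Delta),$$
so that $T\leq70\log|G|\cdot\log(4|G|)$. Assume that $\tau_i\geq T$ for $i\leq k$ and $\tau_i\geq1$ for $i>k$.

Then $\HUR$ is non-empty if and only if $\prod_i C_i^{\tau_i}$ is trivial in $G/[G,G]$, and in that case it has exactly $a_{(G,O)}$ irreducible components.
\end{thm}

Besides making the threshold polylogarithmic, Theorem \ref{main} replaces the upper bound $a_{(G,O_1)}$ by the exact value, which can be smaller. (For symmetric groups with many transpositions, compare \cite[Section 10]{LL2}.)

No threshold valid for all groups can be smaller than $\log_3|G|$; see Proposition \ref{lower}. The best statement one could hope for is therefore $T=O(\log|G|)$. We have not proved this in general, and our bound exceeds it by the factor $\log(4\Delta)$. This factor is constant for nilpotent groups, and it is at most a power of $\log\log|G|$ for symmetric groups, alternating groups and simple groups of bounded Lie rank. The proof of Theorem \ref{main} does not use the classification of finite simple groups.

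Section 1 contains the definitions. In section 2 we show how to move one factor to a prescribed value modulo $R_i$. Section 3 is the main one: in Theorem \ref{div} we prove that any prescribed factor can be split off from a long factorization. In section 4 we deduce a cancellation law and Theorem \ref{main}. Section 5 contains the lower bound and some consequences.

Several ideas are borrowed from elsewhere. The extremal choice in Lemma \ref{folner} is a form of the doubling argument of Babai and Szemer\'edi \cite{BSz}. Lemma \ref{contr} is modelled on Gleason's commutator estimate for convolutions, as used in \cite{BGT2}. The proof of Proposition \ref{cancel} is an algebraic counterpart of connectivity arguments for complexes of arcs and subsurfaces; compare \cite{Pu}. The localization in subsection \ref{lift} follows the usual treatment of the lifting invariant \cite{Wo}.

\section{Semigroups over groups}

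\subsection{Factorization semigroups}\label{semigr}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Throughout, $G\neq\{{\bf1}\}$ is a finite group generated by $O$, and
$$L=\log|G|\geq1,\qquad \ell=\lfloor L\rfloor .$$
A strictly increasing chain of subgroups of $G$ has at most $\ell$ steps. In particular, each generating set of $G$ contains a generating subset with at most $\ell$ elements.

The {\it factorization semigroup} $S=S(G,O)$ of \cite{Ku1,Ku} is generated by the symbols $x_g$, $g\in O$, subject to the relations (Hurwitz moves)
\begin{equation}\label{rel}
x_gx_h=x_hx_{g^h}=x_{h^{g^{-1}}}x_g .
\end{equation}
We adjoin a unit to $S$. A sequence $(g_1,\dots,g_n)$ with $s=x_{g_1}\cdots x_{g_n}$ is a {\it word} for $s$, and its terms are {\it letters}. The following do not depend on the word: the length $|s|=n$; the product $\alpha(s)=g_1\cdots g_n$; the subgroup $G_s=\langle g_1,\dots,g_n\rangle$; the number $\tau_C(s)$ of letters in a class $C$. We put $\tau_i(s)=\tau_{C_i}(s)$, and call $s$ {\it full} if $G_s=G$.

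Conjugating all the letters by $g$ defines an automorphism $s\mapsto s^g$ of $S$. By (\ref{rel}),
\begin{equation}\label{swap}
st=t\,s^{\alpha(t)}=t^{\alpha(s)^{-1}}s\qquad (s,t\in S).
\end{equation}
The irreducible components of $\HUR$ are in one-to-one correspondence with the full elements $s\in S$ of type $\tau$ such that $\alpha(s)={\bf1}$; see \cite{FV,Ku1}.

Let $U$ be the group with generators $y_g$, $g\in O$, and relations $y_gy_h=y_hy_{g^h}$. This is the $C$-group of $(G,O)$ in \cite{Ku}. The homomorphism $\widehat\alpha:S\to U$, $x_g\mapsto y_g$, is the {\it lifting invariant}. The epimorphism $\beta:U\to G$, $y_g\mapsto g$, has central kernel, and the type identifies $U/[U,U]$ with $\mathbb Z^m$. The ambiguity index is
$$a_{(G,O)}=|\ker\beta\cap[U,U]| .$$

\subsection{Divisors and spare divisors}
We say that $t$ {\it divides} $s$, and write $t\mid s$, if $s=s_1ts_2$ for some $s_1,s_2\in S$. If $s_1$ or $s_2$ can be taken full, we call $t$ a {\it spare divisor} of $s$ and write $t\preceq s$. Put
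$$P(s)=\{\alpha(t)\, :\, t\mid s\}\subset G .$$
This set always contains ${\bf1}$.

\begin{claim}\label{basic}
Let $s,t,v\in S$.
\begin{itemize}
\item[$(i)$] If $t\mid s$, then $s=tr=r't$ for some $r,r'$. If $t\preceq s$, then $r$ and $r'$ can be taken full.
\item[$(ii)$] $P(s)P(t)\subset P(st)$.
\item[$(iii)$] $t^w\mid tv$ for every $w\in P(v)$.
\item[$(iv)$] Let $t\preceq s$. Then $t'\preceq s$ for every $t'\mid t$, and $t^w\preceq sv$ for every $w\in P(v)$.
\end{itemize}
\end{claim}
\proof Part $(i)$ follows from (\ref{swap}), since a conjugate of a full element is full. For $(ii)$, put a divisor of $s$ at the right end of $s$, and a divisor of $t$ at the left end of $t$. For $(iii)$, write $v=v'v''$ with $\alpha(v')=w$; then $tv=v't^wv''$. For $(iv)$, write $s=rt$ with $r$ full and use $(iii)$. \qed

\begin{lem}\label{redund}
If $s=x_{h_0}\cdots x_{h_\ell}\,r$ is full, then $x_{h_i}\preceq s$ for some $i$.
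\end{lem}
\proof Let $H_i=\langle h_i,\dots,h_\ell,G_r\rangle$ for $0\leq i\leq\ell+1$. This chain has $\ell+1$ steps, so $h_i\in H_{i+1}$ for some $i$. We have
$$s=x_{h_i}\cdot(x_{h_0}\cdots x_{h_{i-1}})^{h_i}\,x_{h_{i+1}}\cdots x_{h_\ell}\,r .$$
The letters after the first one generate a group containing $H_{i+1}$, hence containing $h_i$. This group is therefore $G$. \qed

\section{Moving a single factor}

In sections 2 and 3 we fix one conjugacy class $C\subset O$; it need not generate $G$. Let $M=\langle C\rangle$. Let $M_1=M$, $M_{j+1}=[M_j,M]$ be its lower central series, and let $R=M_{\ell+1}$ be the last term. All these subgroups are normal in $G$. For a subgroup $K$, we write $g^K$ for the set of $K$-conjugates of $g$.

\subsection{Spare factors outside a subgroup}
Mark one letter $h$ of a word. Relations (\ref{rel}) let it pass a neighbour $y$ in two ways.
\begin{itemize}
\item It can {\it slide} past $y$. Then $h$ keeps its value and $y$ is replaced by $y^{h^{\pm1}}$.
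\item It can be {\it conjugated} by $y$. Then $y$ keeps its value, and $h$ becomes $h^y$ if it stood on the left of $y$, or $h^{y^{-1}}$ if it stood on the right.
\end{itemize}

\begin{lem}\label{push}
Let $s$ be full and $\tau_C(s)\geq\ell+1$.
\begin{itemize}
\item[$(i)$] For each $g\in C$ there is $h\in g^M$ with $x_h\preceq s$.
\item[$(ii)$] For each subgroup $H$ which does not contain $C$ there is $h\in C\setminus H$ with $x_h\preceq s$.
\end{itemize}
\end{lem}
\proof It suffices to find a word for $s$ in which every letter from $C$ lies in $g^M$, respectively in $C\setminus H$. Indeed, we can then slide these letters to the front, starting with the leftmost, and apply Lemma \ref{redund}.

$(i)$ Mark a letter $h\in C$. Moving it changes the other letters only by conjugation in $M$. So their images in $G/M$ are preserved, and so are their $M$-conjugacy classes. These images generate $G/M$. By sliding the marked letter to either side of a chosen letter and conjugating, we can therefore conjugate $h$ by an element of any prescribed coset of $M$. In particular we can bring it into $g^M$. Do this for each letter from $C$ in turn.

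$(ii)$ Let $G$ act on the right cosets of $H$, and let $o$ be the trivial coset. An element lies in $H$ if and only if it fixes $o$. Since $C\not\subset H$, each element of $C$ moves some point. The letters of any word for $s$ define a connected Schreier graph on the cosets.

Consider the words for $s$ with the largest number of letters in $C\setminus H$, and suppose that such a word has a letter $h\in C\cap H$. Choose the word and the marked letter $h$ so that the distance $\delta\geq1$ from $o$ to the set of points moved by $h$ is minimal. Let $o=o_0,o_1,\dots,o_\delta$ be a shortest path to this set. Then $h$ fixes $o_0,\dots,o_{\delta-1}$, so no edge of the path comes from the marked letter.

When $h$ slides past a letter, each edge $\{a,b\}$ of that letter is replaced by $\{ah^{\pm1},bh^{\pm1}\}$. Hence the path survives, except that $o_\delta$ may be replaced by another point moved by $h$. Since $h\in H$, no letter enters or leaves $H$. So we may assume that $h$ stands next to the letter $y$ giving the last edge, on whichever side we wish.

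If $o_\delta y=o_{\delta-1}$, conjugate $h$ to $h^y$. If $o_{\delta-1}y=o_\delta$, conjugate it to $h^{y^{-1}}$. In both cases the other letters are unchanged, and the new marked letter moves $o_{\delta-1}$. If it lies outside $H$, this contradicts the maximality of the number of letters in $C\setminus H$. If it lies in $H$, this contradicts the minimality of $\delta$. \qed

\subsection{The nilpotent quotient}
\begin{prop}\label{nilp}
Let $s$ be full and $\tau_C(s)\geq2\ell+1$. For each $g\in C$ there is $h\in g^R$ with $x_h\preceq s$.
\end{prop}
\proof We show by induction on $j$ that one can take $h\in g^{M_j}$ if $\tau_C(s)\geq\ell+j$. For $j=1$ this is Lemma \ref{push}$(i)$.

Let $\tau_C(s)\geq\ell+j+1$. Write $s=x_hr$ with $h\in C$ and $r$ full, and let $f\in C$. By the inductive hypothesis, $r=x_{f'}r'$, where $r'$ is full and $f'\in f^{M_j}\subset fM_{j+1}$. Two Hurwitz moves give $x_hx_{f'}=x_{h^{f'}}x_{f''}$ for some $f''\in C$. Thus
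$$s=x_{h^{f'}}\cdot x_{f''}r' ,$$
and $x_{f''}r'$ is again full and of the same type as $r$. The step can therefore be repeated any number of times.

Since $C$ generates $M$ as a semigroup, for each $w\in M$ we obtain $x_{h^{w'}}\preceq s$ for some $w'\in wM_{j+1}$. Start from $h\in g^{M}$ and take $w$ with $h^w=g$. Then $h^{w'}\in g^{M_{j+1}}$. \qed

\section{Divisors of long factorizations}

It remains to correct a factor by an element of $R$. For this we find a short spare divisor $u$ such that $P(u)$ contains a whole coset of $R$.

We regard measures on $G$ as elements of the group algebra $\mathbb R[G]$, with the norm $\|\sum\nu(z)z\|=\sum|\nu(z)|$. Multiplication by an element of $G$ preserves this norm. For $g\in G$ and $\nu,q\in\mathbb R[G]$ we have $(g-1)\nu q=\sum_z\nu(z)\,z\,(g^z-1)q$. Hence
\begin{equation}\label{pass}
\|(g-1)\nu q\|\leq\|\nu\|\cdot\max_{z\in\operatorname{supp}\nu}\|(g^z-1)q\| .
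\end{equation}

\subsection{Almost invariant sets of products}
\begin{lem}\label{folner}
Each full $s$ has a factorization $s=ru$ with the following properties. The element $r$ is full, all letters of $u$ lie in $C$, $|u|\leq9L$, and the uniform probability measure $p$ on $P(u)$ satisfies
\begin{equation}\label{fol}
\|(h-1)p\|\leq1/6\qquad\text{for all $h\in C$ with $x_h\preceq r$.}
\end{equation}
\end{lem}
\proof Among the factorizations $s=ru$ with $r$ full and with the letters of $u$ in $C$, choose one which maximizes $(12/13)^{|u|}\,|P(u)|$. The empty $u$ gives the value $1$, so $(13/12)^{|u|}\leq|G|$. Since $(13/12)^9>2$, we get $|u|\leq9L$.

Let $r=r'x_h$ with $r'$ full and $h\in C$. By Claim \ref{basic}$(ii)$ and the maximality,
$$|P(u)\cup hP(u)|\leq|P(x_hu)|\leq\tfrac{13}{12}|P(u)| .$$
This gives (\ref{fol}). \qed

\subsection{Iterated commutators}
For a sequence ${\bf h}=(h_1,\dots,h_n)$ of elements of $C$, put $t({\bf h})=x_{h_n}\cdots x_{h_1}$. Define
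$$b_1=h_1,\quad b_1'={\bf1},\qquad b_i=h_i^{\,b_{i-1}},\quad b_i'=h_i^{\,b'_{i-1}}\quad(2\leq i\leq n),$$
and put $c_i=(b_i')^{-1}b_i$ and $c({\bf h})=c_n$. For $i\geq2$ we have
\begin{equation}\label{comm}
b_i=(b_i')^{c_{i-1}},\qquad c_i=[b_i',c_{i-1}] .
\end{equation}
So $c({\bf h})\in M_n$. The construction commutes with conjugation: $c({\bf h}^w)=c({\bf h})^w$. By Claim \ref{basic}$(iii)$ and induction on $n$,
\begin{equation}\label{avail}
x_{b_n}\mid t({\bf h})\quad\text{and}\quad x_{b_n'}\mid t({\bf h})\qquad(n\geq2).
\end{equation}
Thus $c({\bf h})$ is a commutator of weight $n$, and it is also the quotient of just two letters, each of which divides $t({\bf h})$.

Let $s$ be full. Starting from $r_{N+1}=s$, apply Lemma \ref{folner} $N$ times to get
\begin{equation}\label{tower}
r_{j+1}=r_ju_j\quad(j=N,\dots,1),\qquad s=r_1u_1\cdots u_N .
\end{equation}
Let $p_j$ be the uniform probability measure on $P(u_j)$. It satisfies (\ref{fol}) with $r=r_j$. By Claim \ref{basic}$(ii)$, the measure $p_i\cdots p_j$ is supported in $P(u_i\cdots u_j)$.

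\begin{lem}\label{contr}
Let $a\geq0$, $i\geq1$ and $j=i+a-1\leq N$. If ${\bf h}$ has length $n>a$ and $t({\bf h})\preceq r_i$, then
$$\|(c({\bf h})-1)\,p_i\cdots p_j\|\leq2^{1-a}.$$
\end{lem}
\proof We use induction on $a$, for all $i$ and ${\bf h}$ at once. For $a=0$ the product of measures is empty and the bound is trivial.

Let $a\geq1$, so that $n\geq2$. Put ${\bf h}'=(h_1,\dots,h_{n-1})$, $e=c({\bf h}')$, $y=b_n'$ and $c=c({\bf h})=[y,e]$. Note that $t({\bf h}')\preceq r_i$. In the group algebra,
$$c-1=y^{-1}e^{-1}\bigl((y-1)(e-1)-(e-1)(y-1)\bigr).$$
We estimate the two terms separately.

{\it First term.} Let $\nu=(e-1)p_i\cdots p_{j-1}$. By induction, $\|\nu\|\leq2^{2-a}$. Each $z\in\operatorname{supp}\nu$ has the form $w$ or $ew$, with $w\in P(u_i\cdots u_{j-1})$. By (\ref{comm}), $y^z$ is then $(b_n')^w$ or $b_n^w$. By (\ref{avail}) and Claim \ref{basic}$(iv)$, in both cases $x_{y^z}\preceq r_iu_i\cdots u_{j-1}=r_j$. So (\ref{pass}) and (\ref{fol}) give
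$$\|(y-1)(e-1)p_i\cdots p_j\|\leq\tfrac16\cdot2^{2-a}.$$

{\it Second term.} Let $\nu'=(y-1)p_i$ and $q=p_{i+1}\cdots p_j$. Since $x_y\preceq r_i$, we have $\|\nu'\|\leq1/6$. Each $z\in\operatorname{supp}\nu'$ has the form $w$ or $yw$, with $w\in P(u_i)$. Since $e^y=ec^{-1}$, the element $e^z$ is $e^w$ or $e^w(c^w)^{-1}$. In both cases
$$\|(e^z-1)q\|\leq\|(e^w-1)q\|+\|(c^w-1)q\| .$$
By Claim \ref{basic}$(iv)$, both $t({\bf h}')^w$ and $t({\bf h})^w$ are spare divisors of $r_{i+1}$, and both have length greater than $a-1$. By induction, each summand is at most $2^{2-a}$. So (\ref{pass}) gives
$$\|(e-1)(y-1)p_i\cdots p_j\|\leq\tfrac26\cdot2^{2-a}.$$
The sum of the two bounds is $2^{1-a}$. \qed

\begin{lem}\label{gener}
Let $n\geq\ell+1$, and let $r$ be full with $\tau_C(r)\geq n+2\ell$. Then the elements $c({\bf h})$, where ${\bf h}$ has length $n$ and $t({\bf h})\preceq r$, generate $R$.
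\end{lem}
\proof Let $K$ be the subgroup which they generate. Then $K\subset M_n=R$.

We first show that $K$ is normal in $M$. Take one of the generators $c=c({\bf h})$, and put $t=t({\bf h})$. Consider factorizations $r=tvr'$, where $r'$ is full and the letters of $v$ lie in $C$. Put
$$K_v=\langle c^w\, :\, w\in P(v)\rangle .$$
By Claim \ref{basic}, $t^w\preceq r$ for all $w\in P(v)$, so $K_v\subset K$.

Start with the empty $v$. If $K_v$ is not normal in $M$, its normalizer does not contain $C$. By Lemma \ref{push}$(ii)$ we can then write $r'=x_yr''$, where $r''$ is full and $y\in C$ does not normalize $K_v$. Replace $v$ by $vx_y$. The new group contains $K_v$ and $K_v^y$, so it is strictly larger. Since chains of subgroups have at most $\ell$ steps, we reach a normal subgroup of $M$ after at most $\ell$ replacements. Before each of them $\tau_C(r')\geq\ell+1$, so Lemma \ref{push} does apply. Thus every generator of $K$ lies in a normal subgroup of $M$ contained in $K$, and $K$ is normal in $M$.

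Suppose that $K\neq R$. Then $M/K$ is not nilpotent. Let $Z/K$ be the last term of its upper central series. Then $Z\neq M$, and $M/Z$ has trivial centre.

Using Lemma \ref{push}$(ii)$, we split off letters $h_1,\dots,h_n\in C$ from the right end of $r$, one after another, keeping the remaining factor full. Take $h_1\notin Z$, so that $c_1\notin Z$. If $c_{i-1}\notin Z$, then
$$H=\{f\in M\, :\, [f^{\,b'_{i-1}},c_{i-1}]\in Z\}$$
is a proper subgroup of $M$, and we take $h_i\notin H$. By (\ref{comm}), $c_i\notin Z$. In the end $t({\bf h})\preceq r$ and $c({\bf h})\notin Z$. This contradicts $c({\bf h})\in K\subset Z$. \qed

\subsection{The divisibility theorem}
Let $\Delta$ be any number with $\diam R\leq\Delta\leq|G|$. Put $N=\lfloor\log\Delta\rfloor+2$. Then $2^N>2\Delta$ and $N\leq\ell+2$.

\begin{prop}\label{half}
Let $s$ be full and $\tau_C(s)\geq9NL+3\ell+3$. Then $s=ru$, where $r$ is full, $|u|\leq9NL$, and $P(u)$ contains more than half of some coset of $R$.
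\end{prop}
\proof Take the factorization (\ref{tower}), and put $r=r_1$, $u=u_1\cdots u_N$ and $p=p_1\cdots p_N$. Then $\tau_C(r)\geq3\ell+3$. Apply Lemmas \ref{contr} and \ref{gener} with $n=\ell+3>N$. They show that $\|(c-1)p\|\leq2^{1-N}$ for all $c$ in some generating set of $R$. By the triangle inequality,
$$\|(w-1)p\|\leq\Delta\cdot2^{1-N}<1\qquad\text{for all }w\in R .$$
Hence the probability measure $\overline p=|R|^{-1}\sum_{w\in R}wp$, which is constant on the cosets of $R$, satisfies $\|\overline p-p\|<1$.

Suppose that $P(u)$ contains at most half of each coset. Then $\overline p$ has mass at least $1/2$ outside $P(u)$, where $p$ vanishes. This gives $\|\overline p-p\|\geq1$, a contradiction. \qed

\begin{thm}\label{div}
If $s$ is full and $\tau_C(s)\geq21L\log(4\Delta)$, then $x_g\preceq s$ for every $g\in C$.
\end{thm}
\proof We have $2\leq N\leq\log(4\Delta)$ and $3\ell+3\leq6L$. So $\tau_C(s)\geq18NL+3\ell+3$, and Proposition \ref{half} can be applied twice. We get $s=ru'u''$, where $r$ is full, $\tau_C(r)\geq3\ell+3$, and there are sets $A\subset P(u')$, $B\subset P(u'')$ which fill more than half of cosets $z'R$, $z''R$ respectively.

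Put $z=z'z''$. For each $w\in zR$, the sets $A^{-1}w$ and $B$ lie in $z''R$ and must meet. Hence $zR\subset AB\subset P(u'u'')$.

By Proposition \ref{nilp}, $x_h\preceq r$ for some $h\in(g^{z^{-1}})^R$. Then $g=h^w$ for some $w\in zR$. Claim \ref{basic}$(iv)$ gives $x_g\preceq ru'u''=s$. \qed

\section{Uniqueness of factorizations}

We return to the notation of Theorem \ref{main}, and put $T_0=\lceil21L\log(4\Delta)\rceil$. Since $L\geq1$ and $\log(4\Delta)\geq2$, we have
\begin{equation}\label{const}
3T_0+2\ell+5\leq63L\log(4\Delta)+10L\leq T .
\end{equation}
Applying Theorem \ref{div} to the letters of $v$ one at a time, we obtain the following.

\begin{cor}\label{words}
Let $s$ be full, and let all letters of $v$ lie in $O_1$. If $\tau_i(s)\geq\tau_i(v)+T_0$ for all $i\leq k$, then $v\preceq s$.
\end{cor}

\subsection{Cancellation}
\begin{lem}\label{catal}
Let $g\in O_1$. Let $r,r'$ be full, with $x_gr=x_gr'$ and $\tau_i(r)\geq T_0+\ell$ for all $i\leq k$. Then $ru=r'u$ for every $u\in S$ such that $\tau_i(u)\geq T_0+1$ for all $i\leq k$.
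\end{lem}
\proof Choose a full $e$ with letters in $O_1$ and $|e|\leq\ell$. By Corollary \ref{words}, $r=eq$ and $r'=eq'$ for some $q,q'$. The element $ue$ is full, so the same corollary gives $ue=v\,x_ge$ for some $v$. Hence
$$ur=v\,x_geq=v\,x_gr=v\,x_gr'=v\,x_geq'=ur' .$$
This holds for $u^{\alpha(r)^{-1}}$ in place of $u$ as well. Since $\alpha(r)=\alpha(r')$, the statement follows from (\ref{swap}). \qed

\begin{prop}\label{cancel}
Let $g\in O_1$ and $s=x_gr=x_gr'$, where $r$ and $r'$ are full. If $\tau_i(s)\geq3T_0+2\ell+5$ for all $i\leq k$, then $r=r'$.
\end{prop}
\proof We attach an element $\rho({\bf w})\in S$ to each word ${\bf w}=(g_1,\dots,g_n)$ for $s$, and show that it does not depend on the word. For a set $I$ of positions, slide the letters in these positions to the front. This gives $s=a_Iu_I$, where
$$a_I=\prod_{j\in I}x_{g_j},\qquad u_I=\prod_{j\notin I}x_{g_j}^{\,\pi_I(j)},\qquad\pi_I(j)=\prod_{l\in I,\ l>j}g_l .$$
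All products are taken in increasing order of the indices.

Let $I\subset J$, and put $u'=\prod_{j\in J\setminus I}x_{g_j}^{\,\pi_I(j)}$. Then
\begin{equation}\label{nest}
a_J=a_Iu',\qquad u_I=u'u_J .
\end{equation}
The first equality is the same construction applied to the subword on $J$. For the second, slide the letters of $u_I$ coming from $J\setminus I$ to the front of $u_I$. The letter in a position $j\notin J$ is then conjugated, in total, by
$$\pi_I(j)\prod_{l\in J\setminus I,\ l>j}g_l^{\,\pi_I(l)}=\pi_J(j).$$

Call $I$ {\it admissible} if $a_I$ is full and, for all $i\leq k$,
$$\tau_i(a_I)\geq T_0+\ell+1,\qquad\tau_i(u_I)\geq T_0+1 .$$
For admissible $I$, Theorem \ref{div} gives $a_I=x_gr_I$ with $r_I$ full. By Lemma \ref{catal}, the element $\rho({\bf w},I)=r_Iu_I$ does not depend on the choice of $r_I$. If $I\subset J$ are both admissible, then by (\ref{nest}) we may take $r_J=r_Iu'$, and so $\rho({\bf w},I)=\rho({\bf w},J)$.

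Call $I$ {\it small} if $a_I$ is full and $\tau_i(a_I)=T_0+\ell+2$ for all $i\leq k$. Any set of at most $\ell+2$ positions whose letters generate $G$ is contained in a small set. By the hypothesis on $\tau(s)$, the union of any two small sets, equal or not, is admissible. Therefore $\rho({\bf w},I)$ is the same for all small $I$. Denote it by $\rho({\bf w})$.

Let ${\bf w}'$ be obtained from ${\bf w}$ by a Hurwitz move in the positions $j,j+1$. Choose a small set $I$ for ${\bf w}$ which contains both positions. The move changes neither $a_I\in S$ nor $u_I$. So $I$ is small for ${\bf w}'$, and $\rho({\bf w}')=\rho({\bf w})$. Thus $\rho({\bf w})$ is the same for all words for $s$.

Finally, let ${\bf w}$ consist of $g$ followed by a word for $r$. Since $r$ is full, there is a small set $I\ni1$ such that the letters in $I\setminus\{1\}$ generate $G$. Taking $r_I=a_{I\setminus\{1\}}$, we get $\rho({\bf w})=r$. The same argument applies to $r'$, so $r=r'$. \qed

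\subsection{The lifting invariant}\label{lift}
\begin{thm}\label{bij}
Let $\tau_i\geq T$ for $i\leq k$ and $\tau_i\geq1$ for $i>k$. Then $\widehat\alpha$ maps the set of full elements of $S$ of type $\tau$ bijectively onto the set of elements of $U$ of type $\tau$.
\end{thm}
\proof Let $z$ be the product of the powers $x_g\cdots x_g$ ($|G|$ factors) over all $g\in O_1$. It is full and $\alpha(z)={\bf1}$, so it is central by (\ref{swap}). Let $S'$ be the semigroup of fractions $z^{-n}s$. Two elements $s,s'\in S$ become equal in $S'$ if and only if $z^ns=z^ns'$ for some $n$.

The maps $\alpha$ and $\widehat\alpha$ extend to $S'$, and $x_gt=t\,x_{g^{\alpha(t)}}$ for all $t\in S'$. In particular, each $t\in S'$ with $\alpha(t)={\bf1}$ is central. The elements $x_g$, $g\in O_1$, divide $z$, so they are invertible in $S'$. They generate a group $V$ with $\alpha(V)=G$.

For $i\leq k$ put $\zeta_i=1$. For $i>k$ choose $g_i\in C_i$ and $v_i\in V$ with $\alpha(v_i)=g_i$, and put $\zeta_i=v_i^{-1}x_{g_i}$. The elements $\zeta_i$ are central. Conjugating by $V$, we see that for all $i$ and all $g\in C_i$,
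$$x_g=v_g\zeta_i\qquad\text{for some $v_g\in V$ with $\alpha(v_g)=g$.}$$

{\it Injectivity.} Put $\zeta=\zeta_1\cdots\zeta_m$. Since $\zeta$ is central, $Q=\{v\in V:v\zeta=\zeta\}$ is a normal subgroup of $V$. The equality $x_g=v_g\zeta_i$ determines the coset $v_gQ$. For $g\in C_i$ and $h\in O$ we have
$$x_{g^h}=v_h^{-1}x_gv_h=v_h^{-1}v_gv_h\,\zeta_i .$$
So $y_g\mapsto v_gQ$ defines a homomorphism $\varphi:U\to V/Q$.

If $s=x_{h_1}\cdots x_{h_n}$ has type $\tau$, then in $S'$
$$s=v_{h_1}\cdots v_{h_n}\,\zeta_1^{\tau_1}\cdots\zeta_m^{\tau_m}.$$
All the $\tau_i$ are positive, so the right side depends only on $\tau$ and on the coset $v_{h_1}\cdots v_{h_n}Q=\varphi(\widehat\alpha(s))$. Hence, if $s$ and $s'$ have type $\tau$ and $\widehat\alpha(s)=\widehat\alpha(s')$, then $z^ns=z^ns'$ for some $n$. If they are also full, then Proposition \ref{cancel} and (\ref{const}) let us cancel the letters of $z^n$ one at a time. So $s=s'$.

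{\it Surjectivity.} The group $U$ is generated by $\widehat\alpha(V)$ and the central elements $\widehat\alpha(\zeta_i)$, $i>k$. Write an element $\xi\in U$ of type $\tau$ as
$$\xi=\widehat\alpha(v)\prod_{i>k}\widehat\alpha(\zeta_i)^{n_i},\qquad v\in V,\quad n_i\in\mathbb Z .$$
Comparing types gives $n_i=\tau_i>0$. So $\xi=\widehat\alpha(z^{-n}t)$ for some $t\in S$ and $n\geq0$. Increasing $n$, we may assume that $t$ is full. Since $\tau(t)=\tau(z^n)+\tau$, Corollary \ref{words} gives $t=z^ns$ with $s$ full. Then $\widehat\alpha(s)=\xi$. \qed

\medskip
{\it Proof of Theorem \ref{main}.} By Theorem \ref{bij}, the components of $\HUR$ correspond to the elements of $\ker\beta$ of type $\tau$. The elements of $U$ of type $\tau$ form a coset of $[U,U]$. The map $\beta$ sends this coset onto the coset $\prod_iC_i^{\tau_i}$ of $[G,G]$, and each fibre has $|\ker\beta\cap[U,U]|=a_{(G,O)}$ elements. \qed

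\section{The size of the threshold}

\subsection{A lower bound}
\begin{prop}\label{lower}
Let $r\geq2$ be even, let $G=\mathbb F_3^r\rtimes\{\pm1\}$, and let $O$ be the class of involutions. For $\tau_1=r+2>\log_3|G|$, the Hurwitz space is non-empty and the number of its components differs from $a_{(G,O)}$.
\end{prop}
\proof The involutions are the maps $\sigma_v:x\mapsto2v-x$, $v\in\mathbb F_3^r$. For a word $(\sigma_{v_1},\dots,\sigma_{v_{r+2}})$ put $e_i=v_{i+1}-v_i$. The product of the word is trivial if and only if
$$e_{r+1}=-(e_1+e_3+\dots+e_{r-1}).$$
In this case the letters generate $G$ if and only if $e_1,\dots,e_r$ is a basis. Such words exist.

The Hurwitz move $(v_i,v_{i+1})\mapsto(v_{i+1},2v_{i+1}-v_i)$ replaces $e_{i-1}$ by $e_{i-1}+e_i$ and $e_{i+1}$ by $e_{i+1}-e_i$, and leaves the other differences unchanged. It preserves $\det(e_1,\dots,e_r)=\pm1$; for $i=r+1$ this holds because $e_{r+1}$ lies in the span of $e_1,\dots,e_{r-1}$. A linear map of determinant $-1$ induces an automorphism of $(G,O)$ which interchanges the two values of this invariant. So the number of components is even.

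On the other hand, $\ker\beta\cap[U,U]$ is a quotient of $H_2(G,\mathbb Z)$, by the five-term exact sequence of the central extension $\beta$. The group $H_2(G,\mathbb Z)$ has odd order, since the Sylow $2$-subgroups of $G$ are cyclic. So $a_{(G,O)}$ is odd. \qed

\medskip
In this example $\Delta=r$, so Theorem \ref{main} gives $T=O(r\log r)$. This is within a factor $O(\log\log|G|)$ of the lower bound.

\subsection{Particular groups}
\begin{cor}\label{partic}
For every equipment, the threshold in Theorem \ref{main} satisfies:
\begin{itemize}
\item[$(i)$] $T=140\log|G|$ if $G$ is nilpotent;
\item[$(ii)$] $T=O(d(\log d)^5\log\log d)$ if $G$ is the symmetric or alternating group of degree $d\geq5$;
\item[$(iii)$] $T=O(\log|G|\cdot\log\log|G|)$ if $G$ is a simple group of Lie type of bounded rank, with a constant depending on the rank.
\end{itemize}
\end{cor}
\proof In case $(i)$ all the $R_i$ are trivial, so $\Delta=1$. In case $(ii)$ all the $R_i$ equal $A_d$, and $\log\diam A_d=O((\log d)^4\log\log d)$ by \cite{HS}. In case $(iii)$ all the $R_i$ equal $G$, and $\diam G\leq(\log|G|)^{O(1)}$ by \cite{BGT1,PS}. \qed

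\medskip
Babai's conjecture on diameters would extend $(iii)$ to all non-abelian simple groups, with an absolute constant. For diameter bounds in general finite groups, which can be inserted in Theorem \ref{main} in the same way, see \cite{EMST}.

\subsection{Higher homology}
Let $C$ be a generating class of $G$ which is {\it non-splitting}: for each subgroup $H$, the set $C\cap H$ is empty or is one conjugacy class of $H$. Let $\mathrm{Hur}_n$ be the space of marked, possibly disconnected, $G$-coverings of the affine line with $n$ branch points and local monodromies in $C$. The elements of $S(G,C)$ of length $n$ form a basis of $H_0(\mathrm{Hur}_n,\mathbb Q)$.

By \cite[Theorem 6.1]{EVW}, there is a multiple $e$ of the order of the elements of $C$ with the following property. Let $\Phi$ be the sum over $g\in C$ of the $e$-th powers of the $x_g$. Then, for each $i$, the map
$$\Phi:H_i(\mathrm{Hur}_n,\mathbb Q)\to H_i(\mathrm{Hur}_{n+e},\mathbb Q)$$
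is bijective for large $n$. Ma \cite[Section 1.1]{Ma} proved that if this map is bijective for $i=0$ and all $n\geq n_0-1$, where $n_0\geq2$, then it is bijective for all $i$ and all $n\geq i(n_0+1)+n_0$.

\begin{cor}
One can take $n_0=\lceil70\log|G|\cdot\log(4|G|)\rceil+1$.
\end{cor}
\proof Filter $H_0$ by the subgroups $H=G_s$. The terms of $\Phi$ with $g\notin H$ enlarge the subgroup. Apply Theorem \ref{bij} to $(H,C\cap H)$. For $n\geq n_0-1$ it identifies the elements of length $n$ with $G_s=H$ with the elements of type $n$ in the $C$-group of $(H,C\cap H)$. In that group the $e$-th powers of the generators are central and conjugate, hence equal. So $\Phi$ acts on the graded piece corresponding to $H$ as $|C\cap H|$ times a bijection of bases. \qed

\medskip
The gap between Theorem \ref{main} and Proposition \ref{lower} leaves the following question open.

\begin{que}
Is there an absolute constant $c$ such that Theorem \ref{main} holds with $T=c\log|G|$ for every equipped finite group{\rm ?}
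\end{que}

\end{document}
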